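\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\L{\Lambda}
\newcommand\ten{\otimes}
\newcommand\by{\times}
\newcommand\bt{\bullet}
\newcommand\id{\mathrm{id}}
\renewcommand\H{\mathrm{H}}
\newcommand\HH{\mathrm{HH}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Ext{\mathrm{Ext}}
\newcommand\Der{\mathrm{Der}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\Tot{\mathrm{Tot}\,}
\newcommand\diag{\mathrm{diag}\,}
\newcommand\rk{\mathrm{rk}\,}
\newcommand\ddef{\mathrm{Def}}
\newcommand\Lin{\mathrm{Lin}}
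\newcommand\mc{\mathrm{MC}}
\newcommand\ks{\mathrm{ks}}
\newcommand\rel{\mathrm{rel}}
\newcommand\C{\mathcal{C}}
\newcommand\bI{\mathbb{I}}
\newcommand\Z{\mathbb{Z}}
\newcommand\m{\mathfrak{m}}
\newcommand\n{\mathfrak{n}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fX{\mathfrak{X}}
\newcommand\sO{\mathscr{O}}
\newcommand\sT{\mathscr{T}}
\newcommand\sC{\mathscr{C}}
\newcommand\sD{\mathscr{D}}
\newcommand\sE{\mathscr{E}}
\newcommand\sL{\mathscr{L}}
\newcommand\oR{\mathbf{R}}
\newcommand\ext{{\textstyle\bigwedge}}

\begin{document}

\begin{abstract}
We prove the derived Bogomolov--Tian--Todorov theorem in positive and mixed characteristic. If a Calabi--Yau variety over a perfect field $k$ of characteristic $p$ has degenerate Hodge--de Rham spectral sequence and torsion-free crystalline cohomology, then its derived deformation functor has a hull which is a completed free simplicial $W(k)$-algebra. There is no restriction on $p$ or on the dimension.
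\end{abstract}

\title{Derived deformations of Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In \cite{Pri1}, Pridham extended the deformation functor of a scheme from Artinian rings to simplicial Artinian rings, in any characteristic. In characteristic $0$, such derived deformation functors are equivalent to differential graded Lie algebras (DGLAs), by \cite{Pri2}. In general they are equivalent to the partition Lie algebras of \cite{BM}, which carry many more operations and are much harder to compute.

The fundamental computation in characteristic $0$ is the strong form of the Bogomolov--Tian--Todorov theorem (\cite{GM}, \cite{IM}). It says that the DGLA governing a smooth projective variety with trivial canonical bundle is homotopy abelian, so the derived deformation ring is free. In characteristic $p$, even classical deformations of such a variety can be obstructed (\cite{Hir}). However, Brantner and Taelman showed in \cite{BT} that classical deformations are unobstructed if the Hodge--de Rham spectral sequence degenerates and crystalline cohomology is torsion-free. That determines $\pi_0$ of the derived deformation ring. In this paper, we determine the whole ring under the same hypotheses.

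\begin{theorem*}
Let $X$ be a smooth proper geometrically connected variety with trivial canonical bundle over a perfect field $k$ of characteristic $p>0$. Assume that its Hodge--de Rham spectral sequence degenerates at $E_1$, and that $\H^*_{\mathrm{cris}}(X/W(k))$ is torsion-free. Then the derived deformation functor $\ddef_X$ over $W(k)$ has a hull which is the completed free simplicial $W(k)$-algebra with $h^{n+1}(X,\sT_X)$ generators in each degree $n\ge 0$.

If moreover $\H^0(X,\sT_X)=0$, then $\ddef_X$ is linear: for a formal lift $\fX$ of $X$ to $W(k)$, there is an equivalence
$$
\ddef_X(A)\simeq \Omega^{\infty}\big(\oR\Gamma(\fX,\sT_{\fX})[1]\ten^{\mathbf L}_{W(k)}\m(A)\big),
$$
natural in the simplicial Artinian $W(k)$-algebra $A$.
\end{theorem*}

This is Theorem \ref{MO}. In the second case, restriction to $k$-algebras shows that the Kodaira--Spencer partition Lie algebra of $X$ is abelian. We deduce the theorem from Theorem \ref{main}, which allows torsion canonical bundles and ramified bases. The result of \cite{BT} is needed only to supply the lift $\fX$.

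The difficulty is that a free simplicial algebra over $W(k)$ has a great deal of $p$-torsion in its homotopy groups, which are the homology groups of Eilenberg--Mac\,Lane spaces. Derived obstructions can take values in this torsion, where they are invisible both on discrete rings and on the generic fibre. Example \ref{exotic} is a functor which is classically unobstructed, has torsion-free tangent cohomology and is free in characteristic $0$, but is nevertheless obstructed. Thus the usual passage from characteristic $0$ to characteristic $p$ by means of a lift (compare \cite{Schr}, \cite{ESB}) does not work for derived deformations.

We get round this by forgetting that the structure sheaf is commutative. A derived deformation of $X$ over $A$ gives a strong homotopy associative algebra over the normalisation $NA$. The equations for such an algebra involve only the differential and the product on $NA$, so their Kuranishi map is a power series in even and odd variables with coefficients in $W(k)$. There is no torsion in the ring of such series, and the Kuranishi map vanishes because it does so in characteristic $0$, where the extended moduli space of \cite{BK} is smooth. To return to the commutative problem, we characterise freeness of a hull by a condition on Kodaira--Spencer maps (Proposition \ref{criterion}), which can be tested on one deformation at a time.

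The closest earlier work is \cite{BT} and \cite{Moo}. Moore studied the map from commutative to noncommutative deformations, and identified its derivative. He showed (\cite{Moo} Theorem B) that if this derivative is injective and the Hochschild partition Lie algebra is abelian, then so is the Kodaira--Spencer algebra. Our Corollary \ref{inherit} and Proposition \ref{firstorder} are variants of those results. He also reports forthcoming work of Brantner, Devalapurkar and Horel on a noncommutative Bogomolov--Tian--Todorov theorem for some Calabi--Yau categories in positive characteristic; we have not seen this, and do not use it. For classical deformations, the theorem of \cite{BT} has been refined in \cite{Tak}, \cite{Shi} and \cite{Zou}.

Section \ref{ddf} recalls what we need about derived deformation functors, and proves the criterion for freeness. Section \ref{sha} contains the Kuranishi argument for associative algebras (Theorem \ref{assoc}). In Section \ref{cover}, we use the construction of \cite{GS} to pass from schemes to algebras, and the main theorems are then proved in Section \ref{cy}. Appendix \ref{char0} assembles the results required from characteristic $0$, in a form which applies to non-algebraisable lifts.

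\tableofcontents

\section{Derived deformation functors}\label{ddf}

Throughout, $\L$ is a complete discrete valuation ring with uniformiser $\varpi$, perfect residue field $k$ of characteristic $p>0$, and fraction field $K$ of characteristic $0$. We write $N$ for Dold--Kan normalisation. The notation $k[n]$ is used both for the chain complex with $k$ in degree $n$ and for the corresponding simplicial vector space, and similarly for $\L[n]$.

\subsection{Cohomology and obstructions}\label{background}

The material in this subsection is taken from \cite{Pri1} \S 1 and \cite{Pri2}.

\begin{definition}
For a simplicial local $\L$-algebra $A$ with residue field $k$ and maximal ideal $\m(A)$, set $\cot A:=\m(A)/(\m(A)^2+\varpi A)$. Let $s\C_{\L}$ be the category of those $A$ for which $\m(A)$ is nilpotent and $N\cot A$ is finite-dimensional. A small extension is a surjection $A\to B$ in $s\C_{\L}$ whose kernel is annihilated by $\m(A)$.
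\end{definition}

For $A\in s\C_{\L}$, the shuffle product makes $NA$ a dg algebra of finite length over $\L$, with nilpotent ideal $N\m(A)$. It is \emph{strictly} graded-commutative, meaning that elements of odd degree square to zero.

\begin{definition}
A derived deformation functor is a left-exact functor $F$ from $s\C_{\L}$ to simplicial sets which sends surjections to fibrations and acyclic surjections to trivial fibrations. Morphisms are taken in the homotopy category.
\end{definition}

These are the quasi-smooth functors of \cite{Pri1}. By \cite{Pri1} Theorem 1.36, they model all functors satisfying the homotopy Schlessinger conditions, that is, all formal moduli problems. Such a functor has cohomology groups $\H^n(F)$, which are $k$-vector spaces with the following properties (see \cite{Pri1} \S 1.5).
\begin{enumerate}
\item[(F1)] For a simplicial $k$-vector space $M$ with $NM$ finite-dimensional, there is a natural isomorphism $\pi_0F(k\oplus M)\cong\bigoplus_{n\ge0}\H^n(F)\ten\pi_nM$, where $M^2=0$.
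\item[(F2)] For a small extension $I\to A\to B$, each $\xi\in\pi_0F(B)$ has an obstruction in $\bigoplus_{n\ge 0}\H^{n+1}(F)\ten\pi_nI$, which vanishes exactly when $\xi$ lifts to $A$. It is natural for morphisms of small extensions. If the extension is $k\oplus E\to k\oplus M$, it is given up to signs by (F1) and the connecting maps $\pi_{n+1}M\to\pi_nI$.
\item[(F3)] If $F\to F'$ induces isomorphisms on $\H^n$ for all $n\ge0$, then every map $\pi_0F(A)\to\pi_0F'(A)$ is surjective. If it does so for all $n\in\Z$, then it is a weak equivalence.
\end{enumerate}

\begin{definition}
Say that $F$ is of finite type if $\bigoplus_{n\ge0}\H^n(F)$ is finite-dimensional. For such an $F$ and $\xi\in\pi_0F(A)$, the image of $\xi$ in $\pi_0F(k\oplus\cot A)$ corresponds by (F1) to linear maps
$$
\ks_n(\xi):\H^n(F)^{\vee}\to\pi_n\cot A\qquad(n\ge0),
$$
which we call the Kodaira--Spencer maps of $\xi$.
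\end{definition}

\subsection{Linear functors}

\begin{definition}\label{lindef}
Let $H=\bigoplus_{n\ge0}H^n$ be a free graded $\L$-module of finite rank. Let $V$ be the simplicial $\L$-module with $N_nV=(H^n)^{\vee}$ and zero differential. Define $\Lin_H(A)$ to be the simplicial mapping space $\underline{\Hom}_{\L}(V,\m(A))$.
\end{definition}

This is a derived deformation functor with $\H^n(\Lin_H)=H^n\ten k$ and
$$
\pi_i\Lin_H(A)=\bigoplus_nH^n\ten_{\L}\pi_{n+i}\m(A).
$$
It is pro-represented by the completion of the free simplicial algebra $P:=\Sym_{\L}V$ at the ideal $\m(P):=(\varpi,V)$. To be explicit, for $A=P$ or $A\in s\C_{\L}$ put
$$
J_1A:=\m(A)^2+\varpi A,\qquad J_{r+1}A:=\m(A)\cdot J_rA,
$$
and set $P_r:=P/J_rP$. Then $P_1=k\oplus\bar V$ for $\bar V:=V\ten k$, each $P_{r+1}\to P_r$ is a small extension, and
$$
\Lin_H(A)_n=\varinjlim_r\Hom(P_r,A^{\Delta^n}).
$$

\begin{definition}
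Say that $F$ is \emph{derived unobstructed} if for some $H$ there is a morphism $\Lin_H\to F$ inducing isomorphisms on $\H^n$ for all $n\ge0$. We then call the completed free algebra $\{P_r\}_r$ a hull of $F$.
\end{definition}

\begin{lemma}\label{lifting}
Let $F$ be derived unobstructed.
\begin{enumerate}
\item If $A\to B$ is surjective on all homotopy groups, then $\pi_0F(A)\to\pi_0F(B)$ is surjective.
\item If $\H^n(F)=0$ for all $n<0$, then $F\simeq\Lin_H$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement is clear for $\Lin_H$, so both follow from (F3).
\end{proof}

\begin{example}\label{exotic}
Take $V=\L[3]$. Then $\pi_*P\cong\H_*(K(\Z,3),\L)$, and there is a non-zero torsion class $\gamma\in\pi_{2p+1}\Sym^pV$ (see \cite{DP}). Form $R$ by attaching a $(2p+2)$-cell to $P$ along $\gamma$, and let $F(A)$ be the space of maps $R\to A$ over $k$.

Since $\pi_0R=\L$, there are no classical obstructions. The cotangent complex of $R$ at the origin is $\L[3]\oplus\L[2p+2]$, and $R\ten K$ is weakly equivalent to a free algebra. However, $F$ is not derived unobstructed. Indeed, $P\to P_1$ extends to $R$, and $P_r\to P_1$ is surjective on homotopy groups. A lift $R\to P_r$ would restrict on $P$ to the projection followed by an automorphism of $P_r$, so $\gamma$ would vanish in $P_r$. This is false for large $r$, because $(\Sym^pV)\ten\L/\varpi^{r-p}$ is a direct summand of $P_r$.
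\end{example}

\subsection{A criterion for derived unobstructedness}

\begin{proposition}\label{criterion}
A derived deformation functor $F$ of finite type is derived unobstructed if and only if it satisfies the following condition.
\begin{enumerate}
\item[(S)] For all $A\in s\C_{\L}$, $\xi\in\pi_0F(A)$ and $n\ge1$, the image of $\ks_n(\xi)$ is contained in the image of $\pi_n\m(A)\to\pi_n\cot A$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $F$ is derived unobstructed, then by (F3) $\xi$ comes from an element of $\bigoplus_nH^n\ten\pi_n\m(A)$. Its Kodaira--Spencer maps are the reductions of the components of this element, which gives (S).

Conversely, assume (S), and note that it holds trivially for $n=0$ as well. Choose $H$ with $H^n\ten k=\H^n(F)$ for $n\ge0$, so that $\pi_n\bar V=N_n\bar V=\H^n(F)^{\vee}$. Call an element of $\pi_0F(P_r)$ tautological if its Kodaira--Spencer maps are all the identity. By (F1), there is a tautological element $\xi_1\in\pi_0F(P_1)$. Let $G_r$ be the set of endomorphisms of $P_r$ inducing the identity on $P_1$. These are levelwise surjective, hence bijective, so $G_r$ is a group.

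\emph{Step 1.} Given a tautological $\xi_r\in\pi_0F(P_r)$, we construct a tautological $\xi_{r+1}\in\pi_0F(P_{r+1})$ whose image lies in the orbit $G_r\xi_r$.

Let $I:=J_rP/J_{r+1}P$. The obstruction $o$ to lifting $\xi_r$ to $P_{r+1}$ is a collection of maps $N_{n+1}\bar V\to\pi_nI$. Represent these, up to sign, by maps $\delta$ from $N_{n+1}\bar V$ to the cycles in $N_nI$. Define an extension $I\to E\to\bar V$ of simplicial vector spaces by
$$
NE=NI\oplus N\bar V,\qquad d(i,v)=(di+\delta v,0).
$$
By (F2), we may choose the signs so that the obstruction to lifting $\xi_1$ to $k\oplus E$ is $-o$.

Now $P_{r+1}\by_{P_1}(k\oplus E)$ is a small extension of $P_r$ by $I\oplus I$, and by naturality the obstruction to lifting $\xi_r$ to it is $(o,-o)$. Let $A$ be its quotient by the kernel of the addition map $I\oplus I\to I$. This is a small extension of $P_r$ by $I$ for which the obstruction vanishes, so $\xi_r$ lifts to some $\xi\in\pi_0F(A)$.

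In each simplicial level, a linear section of $E\to\bar V$ gives a ring isomorphism between $P_{r+1}$ and $A$ over $P_r$. These isomorphisms need not be simplicial, but they show that $J_rA=I$, that $J_{r+1}A=0$, and that $A$ has the same length as $P_{r+1}$ in each level. In particular $\cot A=\bar V$, and the Kodaira--Spencer maps of $\xi$ are the identity. By (S), every element of $N_n\bar V$ therefore lifts to a cycle in $N_n\m(A)$. Lifting a basis gives a simplicial map $V\to\m(A)$, and hence a morphism
$$
\phi:P_{r+1}\to A
$$
inducing the identity on $P_1$. It is levelwise surjective by Nakayama's lemma, so is an isomorphism by comparing lengths. It induces an element of $G_r$ on $P_r$, and we take $\xi_{r+1}:=\phi^{-1}\xi$.

\emph{Step 2.} The orbits $T_r:=G_r\xi_r$ now form an inverse system of non-empty sets. Restriction to $V$ identifies $G_r$ with a coset of the submodule $\Hom(V,J_1P_r)$ in $\Hom(V,\m(P_r))$, which is a $\L$-module of finite length. The images $G_{s,r}$ of $G_s$ in $G_r$ are thus cosets of a descending chain of submodules, so they stabilise as $s\to\infty$. The image of $T_s$ in $T_r$ is a single $G_{s,r}$-orbit, and these images are nested, so they stabilise too. Hence $\varprojlim_rT_r$ is non-empty, and we may assume that the $\xi_r$ are compatible.

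Since the maps $F(P_{r+1})\to F(P_r)$ are fibrations, we may represent the $\xi_r$ by strictly compatible vertices. These define a morphism $\Lin_H\to\underline F$, where $\underline F(A)_n:=F_n(A^{\Delta^n})$ as in \cite{Pri1} Definition 1.15. The canonical map $F\to\underline F$ is a weak equivalence, because each $F(A)\to F(A^{\Delta^n})$ is. The resulting morphism $\Lin_H\to F$ induces isomorphisms on $\H^n$ for $n\ge0$, since $\xi_1$ is tautological.
\end{proof}

\begin{remark}\label{dualS}
Every linear form on $\pi_n\cot A$ is induced by a simplicial map $\cot A\to k[n]$. Thus (S) is equivalent to the following statement: if $n\ge1$ and $\lambda:A\to k\oplus k[n]$ is a morphism in $s\C_{\L}$ with $\pi_n(\lambda)=0$, then
$$
\lambda_*:\pi_0F(A)\to\pi_0F(k\oplus k[n])=\H^n(F)
$$
is zero.
\end{remark}

\begin{corollary}\label{inherit}
Let $F\to F'$ be a morphism of derived deformation functors of finite type which is injective on $\H^n$ for all $n\ge1$. If $F'$ is derived unobstructed, then so is $F$.
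\end{corollary}
\begin{proof}
If $\xi\in\pi_0F(A)$ has image $\xi'\in\pi_0F'(A)$, then $\ks_n(\xi)$ and $\ks_n(\xi')$ have the same image for $n\ge1$.
\end{proof}

\section{Strong homotopy associative algebras}\label{sha}

In this section gradings are cohomological, so $NA$ lies in non-positive degrees. Strong homotopy associative algebras ($A_\infty$-algebras) and their morphisms are not required to be unital.

\subsection{Hochschild cochains}

Call a $\L$-module topologically free if it is torsion-free, $\varpi$-adically complete and separated. Equivalently, it is the completion of a free module.

\begin{lemma}\label{topfree}
\begin{enumerate}
\item If $L$ is torsion-free and $M$ is topologically free, then $\Hom_{\L}(L,M)$ is topologically free, and $\Hom_{\L}(L,M)\ten Q=\Hom_{\L}(L,M\ten Q)$ for all finitely generated $\L$-modules $Q$.
\item A morphism of complexes of topologically free modules is a quasi-isomorphism if it is one modulo $\varpi$.
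\item If $C$ is a complex of topologically free modules whose cohomology $H$ is free, then there are cochain maps $i:H\to C$ and $\pi:C\to H$, and a map $h:C\to C$ of degree $-1$, with
$$
\pi i=\id,\qquad\id-i\pi=dh+hd,\qquad h^2=0,\quad hi=0,\quad\pi h=0.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
By lifting a topological basis, any map from a topologically free module lifts through any surjection of complete separated modules. Applying this to the completion of $L$ and the surjections $M\to M/\varpi^s$ gives (1). For (2), apply successive approximation to the cone. For (3), the image of $d:C^j\to C^{j+1}$ is a quotient of a complete module and a submodule of a separated torsion-free one, so it is topologically free. Thus $d$ has a section on its image. The map from cocycles to $H$ also has a section, so $C$ is the direct sum of $H$ and a split acyclic complex.
\end{proof}

Fix a topologically free associative $\L$-algebra $\fa$, and set $\bar\fa:=\fa\ten k$. Let $C=C(\fa)$ be its shifted Hochschild complex,
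$$
C^j:=\Hom_{\L}(\fa^{\ten(j+1)},\fa)\qquad(j\ge-1),
$$
so $\H^j(C)=\HH^{j+1}(\fa)$. We write $\circ$ for Gerstenhaber's composition product, whose graded commutator makes $C_K:=C\ten_{\L}K$ a DGLA.

\begin{definition}
A \emph{test algebra} is a nilpotent, non-unital, strictly graded-commutative dg $\L$-algebra $\m$ in non-positive degrees, which is either a finitely generated $\L$-module or a finite-dimensional $K$-vector space. For a test algebra $\m$, set
$$
\mc(\m):=\{\omega\in(C\ten_{\L}\m)^1\,:\,d\omega+\omega\circ\omega=0\},
$$
where $d=d_C+d_{\m}$ is the total differential.
\end{definition}

Suppose that $\m$ is an ideal in a unital graded-commutative dg algebra $B$; we may always take $B=\L\oplus\m$. The component of $\omega$ in $C^j\ten\m^{1-j}$ is a $B$-multilinear operation on $\fa\ten B$ of arity $j+1$, and it vanishes unless $j\ge1$. The Maurer--Cartan equation says that adding these operations to the differential and product of $\fa\ten B$ gives an $A_\infty$-algebra. If $\m$ is finitely generated over $\L$, then by Lemma \ref{topfree}(1) every $B$-linear $A_\infty$-structure with the standard differential which is standard modulo $\m$ arises in this way.

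An element $g\in(C\ten\m^r)^0$, for $r\ge1$, has components of arity at least $1$. Thus $\id+g$ gives the Taylor coefficients of an automorphism of the bar coalgebra. Conjugating the bar differential by this automorphism transforms $\omega\in\mc(\m)$ into $\omega'\in\mc(\m)$, with
\begin{equation}\label{gauge}
\omega'\equiv\omega-dg\pmod{C\ten\m^{r+1}}.
\end{equation}
The formulae involve only finite sums of composites of components, with no denominators. We say that elements of $\mc(\m)$ are isotopic if they are related by a sequence of such transformations. They then define isomorphic $A_\infty$-algebras over $B$.

\subsection{The Kuranishi map}

For the rest of this section, we make the following assumptions:
\begin{enumerate}
\item[(H1)] $H:=\H^*(C)$ is a free $\L$-module of finite total rank;
\item[(H2)] the DGLA $C_K$ is homotopy abelian, i.e.\ quasi-isomorphic to a DGLA with zero bracket.
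\end{enumerate}
Choose $i,\pi,h$ as in Lemma \ref{topfree}(3). Since $h$ anticommutes with $d_{\m}$, the identity $\id-i\pi=dh+hd$ holds on $C\ten\m$ for the total differential. The following construction goes back to Kuranishi (\cite{Kur}; see also \cite{GM}).

\begin{definition}
For $x\in(H\ten\m)^1$, let $w(x)\in(C\ten\m)^1$ be the solution of
$$
w=ix-h(w\circ w),
$$
which exists and is unique because $\m$ is nilpotent. Define the Kuranishi map by $\kappa(x):=\pi(w(x)\circ w(x))\in(H\ten\m)^2$.
\end{definition}

The differential of $\m$ does not appear in this definition. Hence $\kappa$ is natural for all homomorphisms of graded $\L$-algebras, whether or not they commute with differentials.

\begin{lemma}\label{slice}
\begin{enumerate}
\item If $\omega\in\mc(\m)$ and $h\omega\in C\ten\m^r$ with $r\ge1$, then $\omega$ is isotopic to some $\omega'$ with $h\omega'=0$ and $\omega'\equiv\omega$ modulo $C\ten\m^r$.
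\item If $\omega\in\mc(\m)$ and $h\omega=0$, then $x:=\pi\omega$ satisfies $\omega=w(x)$ and $d_{\m}x+\kappa(x)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $hdh=(\id-i\pi-dh)h=h$. Taking $g=h\omega$ in \eqref{gauge} therefore gives $h\omega'\in C\ten\m^{r+1}$, and (1) follows by iterating. If $h\omega=0$, then
$$
\omega=i\pi\omega+hd\omega=ix-h(\omega\circ\omega),
$$
so $\omega=w(x)$. Applying $\pi$ to the Maurer--Cartan equation gives the rest of (2).
\end{proof}

\begin{proposition}\label{kappa}
For every test algebra $\m$ and every $x\in(H\ten\m)^1$, we have $\kappa(x)=0$.
\end{proposition}
\begin{proof}
Choose $s\ge2$ with $\m^s=0$. Let $D$ be the free strictly graded-commutative $\L$-algebra on the modules $(H^j)^{\vee}$ for $j\ge1$, placed in degrees $1-j$. This is the tensor product of a polynomial algebra and an exterior algebra. If $D_+$ is its augmentation ideal, then $\n:=D_+/D_+^s$, with zero differential, is a test algebra which is free as a $\L$-module. Let $t\in(H\ten\n)^1$ be the tautological element. There is a homomorphism $\n\to\m$ of graded algebras sending $t$ to $x$, so it suffices to show that $\kappa(t)=0$. Since $H\ten\n$ is torsion-free, we may check this over $\n_K:=\n\ten K$.

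For nilpotent graded $K$-algebras, Maurer--Cartan elements modulo the gauge action are a quasi-isomorphism invariant of a DGLA (\cite{Man}). For an abelian DGLA with cohomology $H_K$, this invariant is $(H_K\ten-)^1$, which preserves surjections. Gauge transformations lift along surjections, so (H2) implies that
$$
\mc(\n_K)\to\mc(\n_K/\n_K^2)
$$
is surjective. We may thus choose $\omega\in\mc(\n_K)$ with $\omega\equiv it$ modulo $\n_K^2$. As $hi=0$, Lemma \ref{slice}(1) allows us to assume in addition that $h\omega=0$.

Since $\n_K$ has zero differential, Lemma \ref{slice}(2) gives $\kappa(\pi\omega)=0$. On the other hand $\pi\omega\equiv t$ modulo $\n_K^2$, so $\pi\omega=\alpha(t)$ for an automorphism $\alpha$ of $\n_K$. Hence $\alpha(\kappa(t))=0$, as required.
\end{proof}

\subsection{Deformations over Artinian dg algebras}

\begin{theorem}\label{assoc}
Assume (H1) and (H2). Let $B$ be a strictly graded-commutative dg $\L$-algebra of finite length in non-positive degrees, with a nilpotent dg ideal $\m$ such that $B/\m=k$. Let $E$ be an associative dg $B$-algebra for which $\H^*(E\ten^{\mathbf L}_Bk)$ is the algebra $\bar\fa$, concentrated in degree $0$.

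Take $n\ge1$, set $B':=k\oplus k[n]$, and let $\lambda:B\to B'$ be a morphism of dg $\L$-algebras with $\H^{-n}(\lambda)=0$. Then there is an $A_\infty$-quasi-isomorphism
$$
\bar\fa\ten_kB'\to E\ten^{\mathbf L}_BB',
$$
where the source has its standard associative structure.
\end{theorem}
\begin{proof}
We may assume that $E$ is cofibrant as a dg $B$-algebra, and hence as a dg $B$-module. The finite filtration $\m^rE$ has graded pieces $(E\ten_Bk)\ten_k\m^r/\m^{r+1}$, which have no cohomology in positive degrees. Therefore $\H^0(E)\to\bar\fa$ is surjective.

Choose elements of $\fa$ lifting a basis of $\bar\fa$; they form a $B$-basis of $\fa\ten B$. Sending them to cocycles in $E$ with the same images in $\bar\fa$ defines a map $f_1:\fa\ten B\to E$ of dg $B$-modules. The filtration shows that $f_1$ is a quasi-isomorphism, so it is a $B$-linear homotopy equivalence, both modules being cofibrant.

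The homotopy transfer formulae (\cite{Mar}), which have no denominators, now give a $B$-linear $A_\infty$-structure on the complex $\fa\ten B$ and an $A_\infty$-morphism $f$ extending $f_1$. Modulo $\m$, the binary operation is the product of $\bar\fa$ by our choice of $f_1$, and the higher operations vanish for degree reasons. The structure is thus given by some $\omega\in\mc(\m)$. By Lemma \ref{slice}(1), after composing $f$ with an $A_\infty$-isomorphism we may assume that $h\omega=0$.

Let $x=\pi\omega$. Lemma \ref{slice}(2) and Proposition \ref{kappa} give $d_{\m}x=0$, so the coordinates of $x$ in a basis of $H$ are cocycles in $\m$. Now $\lambda(\m)\subset k[n]$, and $\lambda$ kills all cocycles of degree $-n$, so $\lambda(x)=0$. Hence
$$
\lambda(\omega)=\lambda(w(x))=w(0)=0.
$$
The base change of $f$ along $\lambda$ is then the required morphism. It is a quasi-isomorphism because its linear term is a homotopy equivalence.
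\end{proof}

\section{Associative algebras from schemes}\label{cover}

Let $\fX$ be a smooth proper formal scheme over $\L$, of pure relative dimension $d$, with special fibre $X$. We write $\sT_{\fX}$, $\Omega^r_{\fX}$ and $\omega_{\fX}$ for the sheaves of vector fields, $r$-forms and $d$-forms relative to $\L$.

\subsection{The algebra of a cover}

Fix an affine open cover $U_1,\dots,U_m$ of $X$. Let $\bI$ be the poset of non-empty subsets $S\subset\{1,\dots,m\}$, and put $U_S:=\bigcap_{i\in S}U_i$. By a diagram we mean a functor on $\bI$. Any sheaf gives a diagram by taking sections over the $U_S$, and we write $O$ and $\bar O$ for the diagrams given by $\sO_{\fX}$ and $\sO_X$. For a diagram $M$, set
$$
\check C^q(M):=\prod_{S_0\subset\dots\subset S_q}M_{S_q},
$$
where the inclusions need not be strict. This complex computes the cohomology of any sheaf which is acyclic on each $U_S$.

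\begin{definition}
Following \cite{GS}, associate to a diagram $R$ of (dg) algebras the single (dg) algebra
$$
R!:=\bigoplus_{S\subset S'}R_{S'}\,e_{S'S},\qquad(f\,e_{S''S'})(g\,e_{S'S}):=f\cdot g|_{S''}\,e_{S''S},
$$
all other products being zero. The same formulae make a diagram $M$ of $R$-bimodules into an $R!$-bimodule $M!$. From now on, $\fa:=O!$, so $\bar\fa=\bar O!$.
\end{definition}

For a diagram $M$ of $O$-modules, let $C^{\bt}(\fa,M!)$ be the unshifted Hochschild complex. The cochains relative to the subalgebra spanned by the idempotents $e_{SS}$ form a subcomplex, given by
$$
C^r_{\rel}(M)=\prod_{S_0\subset\dots\subset S_r}\Hom_{\L}(O_{S_r}\ten\dots\ten O_{S_1},M_{S_r}).
$$
We also have the bicosimplicial module
$$
G^{q,r}(M):=\prod_{S_0\subset\dots\subset S_q}\Hom_{\L}(O_{S_0}^{\ten r},M_{S_q}),
$$
with \v Cech operations in $q$ and Hochschild operations in $r$. Precomposing with the restrictions $O_{S_0}\to O_{S_j}$ defines a cosimplicial map $\rho:C_{\rel}(M)\to\diag G(M)$. If $M$ is a diagram of $\bar O$-modules, then all of these complexes agree with their analogues formed from $\bar O$ over $k$, and they are exact functors of $M$.

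The next lemma is a form of the comparison theorem of \cite{GS}. We include a proof because we need the explicit maps.

\begin{lemma}\label{scct}
If $M$ is a diagram of $\bar O$-modules, or if $M=O$, then the maps
$$
C^{\bt}(\fa,M!)\hookleftarrow C_{\rel}(M)\xrightarrow{\ \rho\ }\diag G(M)\leftarrow\Tot G(M)
$$
are quasi-isomorphisms, the last being the Alexander--Whitney map.
\end{lemma}
\begin{proof}
By Lemma \ref{topfree}, the case $M=O$ follows from the case $M=\bar O$, so we work over $k$. The first map is a quasi-isomorphism because the idempotents span a separable subalgebra, and the last is one by the Eilenberg--Zilber theorem.

The map $\rho$ is obtained by applying $\Hom_{\bar O}(-,M)$ to a map $Q'\to Q$ of simplicial diagrams of $\bar O$-modules, projective in each level, where
$$
Q_r(S)=\bigoplus_{S_0\subset\dots\subset S_r\subset S}\bar O_S\ten\bar O_{S_r}\ten\dots\ten\bar O_{S_1},\qquad
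Q'_r(S)=\bigoplus_{S_0\subset\dots\subset S_r\subset S}\bar O_S\ten\bar O_{S_0}^{\ten r}.
$$
It therefore suffices to show that each $Q'(S)\to Q(S)$ is a quasi-isomorphism. Restricting all functions to $U_S$ gives compatible maps from $Q'(S)$ and $Q(S)$ to the Hochschild chain complex $\bar O_S\ten\bar O_S^{\ten\bt}$, and we check that both are quasi-isomorphisms.

For $Q'(S)$, this follows from Eilenberg--Zilber: for fixed Hochschild degree, the other direction computes a homotopy colimit over a poset with final object $S$. For $Q(S)$, the map is a retraction onto the summand with all $S_j=S$. For $0\le j\le r$, define $h_j:Q_r(S)\to Q_{r+1}(S)$ by replacing the chain with $S_0\subset\dots\subset S_j\subset S\subset\dots\subset S$, and setting
$$
h_j(f\ten f_r\ten\dots\ten f_1)=f\ten f_r|_S\ten\dots\ten f_{j+1}|_S\ten1\ten f_j\ten\dots\ten f_1.
$$
These maps form a simplicial homotopy between the identity and the retraction.
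\end{proof}

By the Hochschild--Kostant--Rosenberg theorem, applied modulo each power of $\varpi$, antisymmetrisation of cocycles gives natural isomorphisms
\begin{equation}\label{hkr}
\H^r\Hom_{\L}(O_S^{\ten\bt},O_{S'})\cong\Gamma(U_{S'},\ext^r\sT_{\fX})\qquad(S\subset S'),
\end{equation}
and likewise over $k$. Filtering $\Tot G$ by $q$ thus gives spectral sequences
\begin{align}
E_2^{q,r}=\H^q(\fX,\ext^r\sT_{\fX})&\implies\HH^{q+r}(\fa),\label{ssL}\\
E_2^{q,r}=\H^q(X,\ext^r\sT_X)&\implies\HH^{q+r}(\bar\fa).\label{ssk}
\end{align}
Spectral sequences of this kind need not degenerate in characteristic $p$ (\cite{ABM}). The relation between their differentials and torsion in a lift is studied in \cite{Mun}; see also \cite{Moo}.

\begin{proposition}\label{hyps}
Assume that $\omega_{\fX}$ is torsion, and that $\H^q(\fX,\ext^r\sT_{\fX})$ is torsion-free for all $q,r$. Then $\fa$ satisfies (H1) and (H2), and \eqref{ssk} degenerates at $E_2$.
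\end{proposition}
\begin{proof}
Condition (H2) is Corollary \ref{abelian}. By Proposition \ref{formality}, the total rank of $\HH^*(\fa)$ equals that of the $E_2$ page of \eqref{ssL}. This page is free of finite rank, so any non-zero differential would lower the rank. Hence \eqref{ssL} degenerates and $\HH^*(\fa)$ is free, which is (H1). It follows that $\HH^*(\bar\fa)=\HH^*(\fa)\ten k$. The $E_2$ page of \eqref{ssk} is the reduction of that of \eqref{ssL}, again by torsion-freeness, so it has the same dimension as its abutment.
\end{proof}

\subsection{First order deformations}\label{firstsn}

We use the description of the derived deformation functor $\ddef_X$ by derived schemes, as in \cite{BT} \S 3.6. Thus $\ddef_X(A)$ is the space of derived schemes $X_A$ over $A$ equipped with an equivalence $X_A\ten^{\mathbf L}_Ak\simeq X$. It satisfies
$$
\H^n(\ddef_X)=\H^{n+1}(X,\sT_X).
$$
For $n\ge0$, the deformation over $k\oplus k[n]$ corresponding to $c\in\Ext^{n+1}_{\sO_X}(\Omega^1_X,\sO_X)$ has as its structure sheaf the square-zero extension of $\sO_X$ by $\sO_X[n]$ classified by $c$.

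Take $\xi\in\pi_0\ddef_X(A)$. Each $U_S$ is an affine open of the corresponding derived scheme, so $\xi$ gives a homotopy coherent diagram of simplicial commutative $A$-algebras. We rectify this to a strict diagram $O_\xi$ of cofibrant $A$-algebras, and define an associative dg $NA$-algebra
$$
E(\xi):=(NO_\xi)!,
$$
which is well defined up to quasi-isomorphism. Since normalisation commutes with derived tensor products (see \cite{SS}), any morphism $\lambda:A\to A'$ in $s\C_{\L}$ gives a quasi-isomorphism of dg algebras
\begin{equation}\label{basechange}
E(\xi)\ten^{\mathbf L}_{NA}NA'\simeq E(\lambda_*\xi).
\end{equation}
In particular, $E(\xi)\ten^{\mathbf L}_{NA}k\simeq\bar\fa$.

\begin{proposition}\label{firstorder}
Assume that \eqref{ssk} degenerates at $E_2$. Take $n\ge1$ and
$$
c\in\pi_0\ddef_X(k\oplus k[n])=\H^{n+1}(X,\sT_X).
$$
If there is a $k$-linear $A_\infty$-morphism $\bar\fa\to E(c)$ inducing an isomorphism on $\H^0$, then $c=0$.
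\end{proposition}
\begin{proof}
Represent $c$ by an exact sequence of quasi-coherent sheaves
\begin{equation}\label{yoneda}
0\to\sO_X\to\sE_n\xrightarrow{\partial}\dots\xrightarrow{\partial}\sE_0\to\Omega^1_X\to0.
\end{equation}
We use the same symbols for the associated diagrams, for which the sequence is still exact, and abbreviate $\Omega^1_X$ to $\Omega$. The complex $\sE=(\sE_n\to\dots\to\sE_0)$ is the homotopy fibre of $c:\Omega\to\sO_X[n+1]$. The square-zero extension classified by $c$ is therefore the pullback of the surjection $\sO_X\oplus\sE\to\sO_X\oplus\Omega$ along $(\id,d):\sO_X\to\sO_X\oplus\Omega$. Hence $E(c)$ is quasi-isomorphic to the dg algebra
$$
E':=\bar\fa\by_{\Omega!}\sE!\ \subset\ \bar\fa\oplus\sE!,
$$
where $\sE!$ has square zero, and the fibre product is taken along the derivation $D:\bar\fa\to\Omega!$ given by $D(f\,e_{S'S})=df\,e_{S'S}$.

Over a field, quasi-isomorphisms have $A_\infty$ quasi-inverses. After precomposing with an automorphism of $\bar\fa$, the hypothesis thus gives an $A_\infty$-morphism $f:\bar\fa\to E'$ inducing the identity on $\H^0$. Write $f_1(a)=(a,u_1(a))$, and $f_j=u_j$ for $j\ge2$. Then $u_j\in C^j(\bar\fa,\sE_{j-1}!)$, and $u_1$ lifts $D$. Since $\sE!$ has square zero, the equations for an $A_\infty$-morphism reduce to
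$$
\partial u_{j+1}=\pm\delta u_j\quad(1\le j\le n),\qquad\delta u_{n+1}=0,
$$
where $\delta$ is the Hochschild differential. This says that the iterated connecting homomorphism of \eqref{yoneda},
$$
\HH^1(\bar\fa,\Omega!)\to\HH^{n+2}(\bar\fa,\bar\fa),
$$
sends $[D]$ to zero.

Now, for any diagram $M$ of $\bar O$-modules, the subspaces
$$
\check C^q(\sT_X\ten M)=\prod_{S_0\subset\dots\subset S_q}\Der_k(\bar O_{S_0},M_{S_q})\subset G^{q,1}(M)
$$
form a subcomplex of $\Tot G(M)$, which is exact in $M$. By Lemma \ref{scct}, we obtain maps
$$
\epsilon:\H^q\check C(\sT_X\ten M)\to\HH^{q+1}(\bar\fa,M!),
$$
commuting up to sign with connecting homomorphisms. The identity in $\H^0(X,\sT_X\ten\Omega)$ is the family of derivations $d:\bar O_S\to\Omega_S$. Its image in $\diag G(\Omega)$ is the cochain sending $f\in\bar O_{S_0}$ to $df|_{S_1}$, which is $\rho(D)$. Thus $\epsilon(\id)=[D]$. The iterated connecting homomorphism of \eqref{yoneda} sends $\id$ to $\pm c$, so we conclude that $\epsilon(c)=0$.

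Finally, $\epsilon(c)$ lies in step $n+1$ of the filtration defining \eqref{ssk}, and its image in $E_\infty^{n+1,1}=E_2^{n+1,1}$ is $c$. Hence $c=0$.
\end{proof}

\section{Derived deformations of Calabi--Yau varieties}\label{cy}

\begin{theorem}\label{main}
Let $\fX$ be a smooth proper formal scheme over $\L$, of pure relative dimension, with special fibre $X$. Assume that $\omega_{\fX}$ is torsion, and that $\H^q(\fX,\ext^r\sT_{\fX})$ is torsion-free for all $q,r$. Set $H^n:=\H^{n+1}(\fX,\sT_{\fX})$ for $n\ge0$. Then there is a morphism
$$
\Lin_H\to\ddef_X
$$
of derived deformation functors over $\L$ which induces isomorphisms on $\H^n$ for all $n\ge0$. It is a weak equivalence if $\H^0(X,\sT_X)=0$.
\end{theorem}
\begin{proof}
The functor $\ddef_X$ is of finite type, with $\H^n(\ddef_X)=H^n\ten k$ for $n\ge0$. We verify condition (S) in the form given in Remark \ref{dualS}. Take $\xi\in\pi_0\ddef_X(A)$, and a morphism $\lambda:A\to k\oplus k[n]$ with $n\ge1$ and $\pi_n(\lambda)=0$.

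By Proposition \ref{hyps}, we may apply Theorem \ref{assoc} with $B=NA$ and $E=E(\xi)$. Combined with \eqref{basechange}, this gives an $A_\infty$-quasi-isomorphism
$$
\bar\fa\ten_k(k\oplus k[n])\to E(\lambda_*\xi)
$$
over $k$. Its restriction to $\bar\fa$ induces an isomorphism on $\H^0$. Since \eqref{ssk} degenerates, Proposition \ref{firstorder} shows that $\lambda_*\xi=0$.

Proposition \ref{criterion} now provides the morphism. The last statement follows from (F3), because the only cohomology of $\ddef_X$ in negative degrees is $\H^{-1}(\ddef_X)=\H^0(X,\sT_X)$.
\end{proof}

\begin{theorem}\label{MO}
Let $X$ be a smooth proper geometrically connected variety over $k$ with trivial canonical bundle, and take $\L=W:=W(k)$. Assume that the Hodge--de Rham spectral sequence of $X$ degenerates at $E_1$, and that $\H^*_{\mathrm{cris}}(X/W)$ is torsion-free. Then $X$ has a formal lift $\fX$ to $W$, and the conclusions of Theorem \ref{main} hold for any such lift. In particular, $\ddef_X$ is derived unobstructed.
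\end{theorem}
\begin{proof}
Theorem A of \cite{BT} states that, under these hypotheses, deformations of $X$ over discrete Artinian $W$-algebras are unobstructed. Thus $\fX$ exists. Consider the inequalities
$$
\sum_{q,r}\dim\H^q(X,\Omega^r_X)\ \ge\ \sum_{q,r}\rk\H^q(\fX,\Omega^r_{\fX})\ \ge\ \rk\H^*_{\mathrm{dR}}(\fX/W)=\rk\H^*_{\mathrm{cris}}(X/W).
$$
By torsion-freeness, the right-hand side equals $\dim\H^*_{\mathrm{dR}}(X/k)$, and by degeneration this equals the left-hand side. The first inequality is therefore an equality, which by universal coefficients means that every $\H^q(\fX,\Omega^r_{\fX})$ is torsion-free.

In particular, a volume form on $X$ lifts to $\fX$. Thus $\omega_{\fX}$ is trivial and $\ext^r\sT_{\fX}\cong\Omega^{d-r}_{\fX}$, so Theorem \ref{main} applies.
\end{proof}

Since $\oR\Gamma(\fX,\sT_{\fX})$ is quasi-isomorphic to its cohomology, this gives the theorem of the introduction. Lemma \ref{lifting} gives the following consequence, whose case of discrete rings is the theorem of \cite{BT}.

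\begin{corollary}
Let $X$ be as in Theorem \ref{MO}, and let $A\to B$ be a morphism in $s\C_W$ which is surjective on all homotopy groups. Then every derived deformation of $X$ over $B$ lifts to $A$.
\end{corollary}

\subsection{Deformations with additional structure}

The hypotheses of Theorem \ref{MO} hold for abelian varieties, for K3 surfaces and for smooth Calabi--Yau complete intersections in projective space, whether or not they are ordinary. They are also preserved by products. Corollary \ref{inherit} then transfers the result to related problems.

\begin{example}
Let $X$ be an abelian variety of dimension $g$, and let $F$ be the derived deformation functor of the pointed scheme $(X,0)$. Then $\H^n(F)=\H^{n+1}(X,\mathscr I\ten\sT_X)$, where $\mathscr I$ is the ideal of the origin. Since global vector fields map isomorphically to the tangent space at $0$, this group vanishes for $n<0$, and maps isomorphically to $\H^n(\ddef_X)$ for $n\ge0$. Thus $F$ is derived unobstructed, and by Lemma \ref{lifting} it is pro-represented by the completed free simplicial $W$-algebra with $g\binom{g}{n+1}$ generators in degree $n$.
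\end{example}

\begin{example}
Let $X$ be as in Theorem \ref{MO}, with $\H^i(X,\sO_X)=0$ for $0<i<d$. Let $\sL$ be a line bundle whose class $c_1(\sL)\in\H^1(X,\Omega^1_X)$ is non-zero, and let $F$ be the derived deformation functor of $(X,\sL)$. The kernel of $\H^n(F)\to\H^n(\ddef_X)$ is the cokernel of
$$
c_1(\sL):\H^n(X,\sT_X)\to\H^{n+1}(X,\sO_X).
$$
For $n\ge1$, the target vanishes unless $n+1=d$, and in that case the map is surjective by Serre duality. Hence $F$ is derived unobstructed.
\end{example}

\begin{remark}
When $\H^0(X,\sT_X)\ne0$, we cannot expect $\ddef_X$ itself to be linear, even after allowing a term $H^{-1}$. The automorphism group of the trivial deformation over $k$ would then be an additive formal group. For an ordinary elliptic curve, it is a form of $\hat{\mathbb G}_m$.
\end{remark}

\appendix

\section{Comparison with characteristic $0$}\label{char0}

We keep the notation of Section \ref{cover}. The purpose of this appendix is to verify (H2) for $\fa=O!$. The argument is that of \cite{BK} and \cite{KKP}, but we have to work with the ringed space $(X,\sO_K)$, where $\sO_K:=\sO_{\fX}\ten_{\L}K$, since $\fX$ need not be algebraisable.

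\subsection{Polydifferential operators}

The sheaf $\sT_K:=\sT_{\fX}\ten K$ is a locally free Lie algebroid over $\sO_K$. Let $\sD^r$ be the $r$th tensor power over $\sO_K$ of its enveloping algebra. This is the sheaf of polydifferential operators in $r$ arguments, and $\sD[1]$ is a sheaf of DGLAs. The sheaf $(\ext^{\bt}\sT_K)[1]$ is a DGLA under the Schouten bracket, with zero differential. We use the following global form of Kontsevich's formality theorem (\cite{Kon}).

\begin{theorem}\label{cvdb}
The sheaves of DGLAs $\sD[1]$ and $(\ext^{\bt}\sT_K)[1]$ are connected by a chain of $L_\infty$-quasi-isomorphisms, inducing the Hochschild--Kostant--Rosenberg isomorphism on cohomology sheaves.
\end{theorem}
\begin{proof}
This is a case of \cite{CV} Theorem 1.1, which applies to any locally free Lie algebroid of constant rank on a ringed site over a field of characteristic $0$.
\end{proof}

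We regard derived global sections $\oR\Gamma(X,-)$ of a sheaf of DGLAs as a DGLA, by means of the Thom--Whitney construction (see \cite{IM}). For the sheaves appearing below, it can be computed from the affine cover.

\begin{proposition}\label{formality}
The DGLA $C(\fa)_K$ is quasi-isomorphic to $\oR\Gamma(X,\ext^{\bt}\sT_K)[1]$. In particular,
$$
\HH^j(\fa)\ten K\cong\bigoplus_{q+r=j}\H^q(\fX,\ext^r\sT_{\fX})\ten K.
$$
\end{proposition}
\begin{proof}
Write $\iota_S:U_S\to X$ for the inclusion, and define sheaves
$$
\sC^r:=\prod_{S_0\subset\dots\subset S_r}(\iota_{S_r})_*(\sD^r|_{U_{S_r}}).
$$
Polydifferential operators can be restricted to smaller open sets and composed, so the formulae defining the differential and bracket on $C_{\rel}(O)[1]$ make $\sC[1]$ a sheaf of DGLAs. Restriction to each $U_{S_r}$ gives a morphism $\sD[1]\to\sC[1]$ of sheaves of DGLAs. A section of $\sD^r$ over $U_{S_r}$ has finite order and bounded denominators, so it defines an element of $\Hom_{\L}(O_{S_r}\ten\dots\ten O_{S_1},O_{S_r})\ten K$. We thus have morphisms of DGLAs
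$$
C(\fa)_K\xleftarrow{\ \alpha\ }C_{\rel}(O)_K[1]\xleftarrow{\ \beta\ }\Gamma(X,\sC)[1]\xrightarrow{\ \gamma\ }\oR\Gamma(X,\sC)[1]\xleftarrow{\ \theta\ }\oR\Gamma(X,\sD)[1].
$$
By Theorem \ref{cvdb}, it suffices to show that all four are quasi-isomorphisms. For $\alpha$, this is Lemma \ref{scct}.

The order filtration on $\sD^r$ is exhaustive, and its graded pieces are coherent sheaves on $\fX$ tensored with $K$. Thus $\sD^r$ is acyclic on affine opens. It follows that $\sC^r$ is acyclic on $X$ and on affine opens, which deals with $\gamma$. Moreover $\sC$ is the diagonal of the bicosimplicial sheaf obtained by taking the \v Cech resolution of each $\sD^r$, so $\theta$ is a quasi-isomorphism by Eilenberg--Zilber.

Finally, $\rho\beta$ is the diagonal of the bicosimplicial map $\check C^q(\sD^r)\to G^{q,r}(O)\ten K$. For fixed $q$, this is a finite product of maps
$$
\Gamma(U_{S'},\sD^{\bt})\to\Hom_{\L}(O_S^{\ten\bt},O_{S'})\ten K.
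$$
By Theorem \ref{cvdb} and \eqref{hkr}, antisymmetrisation identifies the cohomology of both sides with $\Gamma(U_{S'},\ext^{\bt}\sT_K)$, so these maps are quasi-isomorphisms. Hence $\rho\beta$ is a quasi-isomorphism, and by Lemma \ref{scct} so is $\beta$.
\end{proof}

\subsection{Polyvector fields}

\begin{corollary}\label{abelian}
If $\omega_{\fX}$ is torsion, then $C(\fa)_K$ is homotopy abelian.
\end{corollary}
\begin{proof}
A trivialisation of $\omega_{\fX}^{\ten e}$ determines a flat connection on $\omega_K:=\omega_{\fX}\ten K$. Under the isomorphisms
$$
\ext^r\sT_K\cong\Omega^{d-r}_{\fX}\ten\omega_K^{-1},
$$
the de Rham differential of $\omega_K^{-1}$ becomes a divergence operator $\Delta$, which squares to zero and generates the Schouten bracket. Thus the Thom--Whitney complex $(L,d):=\oR\Gamma(X,\ext^{\bt}\sT_K)$, with the operator $\Delta$, is a dg Batalin--Vilkovisky algebra.

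By \cite{KKP} Theorem 4.14 (see also \cite{Iac}), the DGLA of such an algebra is homotopy abelian provided that $\H^*(L[u]/u^s,d+u\Delta)$ is a free $K[u]/u^s$-module for all $s$. In our case, this condition is degeneration at $E_1$ of the Hodge--de Rham spectral sequence of the flat bundle $\omega_K^{-1}$.

The generic fibres of the $U_i$ form an affinoid cover of the rigid analytic generic fibre $\fX_K$, so this spectral sequence may be computed on $\fX_K$. It is a direct summand of the Hodge--de Rham spectral sequence of the cyclic \'etale cover of $\fX_K$ defined by the trivialisation of $\omega_K^{\ten e}$. That cover is a smooth proper rigid analytic space over $K$, so its spectral sequence degenerates by \cite{Sch} Corollary 1.8. Now apply Proposition \ref{formality}.
\end{proof}

\begin{remark}
The appeal to \cite{Sch} is unnecessary for Theorem \ref{MO}. There $\omega_{\fX}$ is trivial, and the second inequality in the proof of that theorem is an equality, which is the degeneration required.
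\end{remark}

\end{document}
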